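\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sphere}{\mathbb{S}^{N-1}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\diff}{\mathrm{d}}

\title{Sharp rates of convergence for the mean-field $O(N)$ magnetization, uniformly in the spin dimension and the temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the error in the quartic approximation to the magnetization of the mean-field $O(N)$ model, jointly in the number of spins $n$, the spin dimension $N\ge2$ and the inverse temperature. At the critical point, the $p$-Wasserstein distance to the limit has order $(nN)^{-1/2}$ and the total variation distance has order $n^{-1/2}$, with constants independent of $n$ and $N$. We also identify the leading coefficients. The proof combines an exact Stein identity with an estimate, uniform in $N$, for one spin conditioned on the magnetization.
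\end{abstract}

\section{Introduction}
Let $N,n\ge2$ be integers and let $\beta\ge0$. The mean-field version of the $O(N)$ model~\cite{Stanley} is the law of $n$ spins $\sigma_1,\dots,\sigma_n\in\sphere$ whose density, relative to the product of the uniform measures, is proportional to
\begin{equation}\label{eq:model}
\exp\left(\frac{\beta}{2n}|S_n|^2\right),\qquad S_n:=\sum_{i=1}^n\sigma_i .
\end{equation}
For $\beta<N$ the magnetization $S_n$ has Gaussian fluctuations of order $\sqrt n$ \cite{KM,KN}. At the critical value $\beta=N$, Dunlop and Newman~\cite{DN} showed that $W_n:=n^{-3/4}S_n$ converges weakly to the law $\mu_N$ with density proportional to $\exp(-a_N|x|^4)$, where $a_N:=N^2/(4N+8)$. The Curie--Weiss case $N=1$ is due to Simon and Griffiths~\cite{SG}.

For $N=1$, the critical rate $n^{-1/2}$ was obtained by Stein's method in~\cite{CS,EL}; see~\cite{MN,BBE} for other approaches and for the critical window. For $N\ge2$, error bounds for $|S_n|^2$ appear in~\cite{KN} and, when $\beta>N$, in~\cite{TT}. Garoni, Perez and Zhou recently treated the full critical vector by extending the method of~\cite{FSX}. We write $d_p$ for the $p$-Wasserstein distance and $\tv$ for the total variation distance.

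\begin{theorem}[{\cite[Theorem 1.2]{GPZ}}]\label{thm:GPZ}
For each $N\ge2$ there is $c(N)<\infty$ such that $d_1(\sL(W_n),\mu_N)\le c(N)/\sqrt n$ when $\beta=N$.
\end{theorem}

This theorem provides no lower bound, and does not say how the error depends on $N$. Our first result settles both points. In particular, the best constant $c(N)$ tends to zero, and has order $N^{-1/2}$. Let $\xi_N$ be the norm of a random vector with law $\mu_N$, let $\varrho_N$ be the density of $\xi_N$, and set
\[
H_N(r):=\frac N2r^2-\frac{N^3(N+8)}{6(N+2)^2(N+4)}r^6,\quad
h_N:=H_N-\EE H_N(\xi_N),\quad
v_N(r):=\frac1{\varrho_N(r)}\int_r^\infty h_N\varrho_N .
\]

\begin{theorem}\label{thm:critical}
Let $\beta=N$ and $p\in[1,\infty)$. There are absolute constants $c,C>0$, and a constant $C_p$ depending only on $p$, such that for all $N,n\ge2$
\begin{equation}\label{eq:crit}
\frac{c}{\sqrt{nN}}\le d_p(\sL(W_n),\mu_N)\le\frac{C_p}{\sqrt{nN}},\qquad
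\frac c{\sqrt n}\le\tv(\sL(W_n),\mu_N)\le\frac C{\sqrt n}.
\end{equation}
As $n\to\infty$, uniformly in $N\ge2$,
\begin{equation}\label{eq:exact}
\begin{split}
\sqrt{nN}\,d_p(\sL(W_n),\mu_N)&=\sqrt N\,\|v_N(\xi_N)\|_p+o(1),\\
\sqrt n\,\tv(\sL(W_n),\mu_N)&=\tfrac12\EE|h_N(\xi_N)|+o(1).
\end{split}
\end{equation}
If $n$ and $N$ both tend to infinity, at any relative speed, these two quantities converge to $\|\zeta\|_p/4$ and $(2\pi e)^{-1/2}$ respectively, where $\zeta$ is standard normal.
\end{theorem}

The bounds~\eqref{eq:crit} are a special case of a result valid at every temperature. Put $M_n:=S_n/n$, $b:=\beta/N$ and $\gamma:=N/(N+2)$, and let $\nu$ be the probability measure on $\RR^N$ with density proportional to
\[
\exp\left(-\frac{n(N-\beta)}2|y|^2-\frac{n\beta\gamma}4|y|^4\right).
\]
When $\beta=N$, the image of $\nu$ under $y\mapsto n^{1/4}y$ is $\mu_N$. Let $q_*$ be the unique positive solution of
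\begin{equation}\label{eq:qstar}
n(1-b)q_*+nb\gamma q_*^2=1,
\end{equation}
and define
\begin{equation}\label{eq:scales}
m_*:=\sqrt{q_*},\qquad A:=nb\gamma q_*^2,\qquad \ell:=\frac1{\sqrt{N(1+A)}},\qquad \eps:=q_*\Big(1+\sqrt{A/N}\Big).
\end{equation}
Under $\nu$, the norm is typically $m_*$ and fluctuates on the scale $\ell m_*$.

\begin{theorem}\label{thm:all}
Let $p\in[1,\infty)$. With constants as in Theorem~\ref{thm:critical}, for all $N,n\ge2$ and all $\beta\ge0$,
\[
c\,\eps\ell m_*\le d_p(\sL(M_n),\nu)\le C_p\,\eps\ell m_*,\qquad
c\min\{1,\eps\}\le\tv(\sL(M_n),\nu)\le C\min\{1,\eps\}.
\]
\end{theorem}

\begin{remark}
If $\beta\le N$, then $A\le1$ and $q_*\asymp(\sqrt n+n(1-b))^{-1}$. The two distances then have orders $q_*^{3/2}/\sqrt N$ and $q_*$. For fixed $N$ and $\beta<N$, the image of $\nu$ under $y\mapsto\sqrt{n(N-\beta)}\,y$ has density proportional to $\exp(-|x|^2/2-\kappa|x|^4/n)$ for some $\kappa\ge0$. Hence $\sqrt{N-\beta}\,S_n/\sqrt n$ is within $O(1/n)$ of the standard normal law in $d_1$, which improves the bound $O(n^{-1/2})$ in \cite[Theorem 1.1]{GPZ}.

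If $\beta\ge N$, then $q_*\asymp n^{-1/2}+(b-1)/b$. Consequently, along any sequence of parameters, $\tv(\sL(M_n),\nu)\to0$ if and only if
\[
n\to\infty\qquad\text{and}\qquad(\beta/N-1)_+=o\big(\min\{1,(N/n)^{1/4}\}\big).
\]
\end{remark}

Our argument uses rotational symmetry throughout, so it does not strengthen the general exchangeable pair theorem of~\cite{GPZ}. Its main ingredient is an estimate for the second moment of one spin given $S_n$. For fixed $N$ this is a conditional limit theorem of the kind studied in~\cite{DF}, and follows from classical Edgeworth expansions. Those expansions are not uniform in $N$, and for large $N$ we use a contraction argument in $n$ instead. Other work in which $N$ grows concerns independent steps~\cite{KaM}, or Gaussian limits of finitely many spins in the nearest-neighbour model~\cite{AK,JHL}.

Section~\ref{sec:stein} derives the Stein identity and states the estimates that we need. Section~\ref{sec:rates} deduces Theorems~\ref{thm:critical} and~\ref{thm:all} from them. Tail bounds are proved in Section~\ref{sec:tails}, the first-order expansion in Section~\ref{sec:expansion}, and the conditional moment estimate in Section~\ref{sec:moment}. The appendix treats fixed $N$.

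\subsection{Notation}
We set $\|X\|_p:=(\EE|X|^p)^{1/p}$. The distance $d_p$ is the infimum of $\|X-Y\|_p$ over couplings, and $\tv$ is the supremum of the difference of probabilities over Borel sets. A random variable in either distance stands for its law. On the line, the monotone coupling is optimal for every $p$; see~\cite{BL}. The letters $c,C$ denote positive absolute constants which may change between occurrences. Constants in $O(\cdot)$ and $\asymp$ are also absolute, and any other dependence is shown by a subscript. Statements about densities and conditional expectations hold almost everywhere.

\section{Stein's Method}\label{sec:stein}
Let $X:=|M_n|$, and let $Y$ be the norm of a random vector with law $\nu$. Both vectors are rotation invariant. Taking norms, and conversely attaching a common uniform direction, shows that
\[
d_p(\sL(M_n),\nu)=d_p(X,Y),\qquad\tv(\sL(M_n),\nu)=\tv(X,Y).
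\]
We use the normalized variables
\[
U:=X^2/q_*,\qquad U_*:=Y^2/q_*,\qquad Z:=(X/m_*-1)/\ell,\qquad Z_*:=(Y/m_*-1)/\ell,
\]
and put $L:=(1+\eps)\ell$. The polynomial $1-n(1-b)q-nb\gamma q^2$ is nonnegative at $1/n$ and negative at $1/\gamma$. Also,~\eqref{eq:qstar} reads $nq_*(1-b(1-\gamma q_*))=1$. Using these facts, and considering $A\le1$ and $A\ge1$ separately, we obtain
\begin{equation}\label{eq:basic}
\begin{gathered}
1/n\le q_*\le2,\qquad b(1-\gamma q_*)<1,\qquad\eps\asymp q_*(1+A\ell),\\
q_*/N\le CL,\qquad L\le C(\ell+1/N)\le C .
\end{gathered}
\end{equation}
In particular, $b\le2$ whenever $q_*\le1/2$.

Let $Q:=|M_n|^2$, $x:=\sigma_1\cdot S_n/|S_n|$ and $P_2(x):=(Nx^2-1)/(N-1)$. For $q\in(0,1)$ define
\[
\theta_n(q):=\EE[P_2(x)\,|\,Q=q],\qquad\omega_n:=1-\theta_n,\qquad\delta_n(q):=\theta_n(q)-\gamma q .
\]
These functions do not depend on $\beta$, because the weight~\eqref{eq:model} is a function of $Q$. Note that $0\le\omega_n\le2$. The next identity comes from the fact that $|S_n|^2-n$ is an eigenfunction of the Laplacian on $(\sphere)^n$. The use of eigenfunctions in Stein's method goes back to Meckes~\cite{Meckes}.

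\begin{lemma}\label{lem:stein}
For every $g\in C^1(\RR)$,
\begin{equation}\label{eq:steinQ}
\EE\big[2Q\,\omega_n(Q)g'(Q)+N\big(1-nQ+nbQ\,\omega_n(Q)\big)g(Q)\big]=0 .
\end{equation}
If $f_Q$ is the density of $Q$, then $2q\omega_nf_Q$ has an absolutely continuous version on $[0,\infty)$, which vanishes at $0$ and on $[1,\infty)$, and whose derivative is $N(1-nq+nbq\omega_n)f_Q$.
\end{lemma}

\begin{proof}
Let $F=|S_n|^2$. The spherical gradient of $F$ in $\sigma_i$ is $2(S_n-(\sigma_i\cdot S_n)\sigma_i)$, and its spherical Laplacian in $\sigma_i$ is $-2(N-1)(\sigma_i\cdot S_n-1)$. Summing over $i$, and using $1-x^2=\frac{N-1}N(1-P_2(x))$, gives
\[
\Delta F=2(N-1)(n-F),\qquad\EE\big[|\nabla F|^2\,\big|\,Q\big]=\frac{4n(N-1)}{N}F\omega_n(Q).
\]
Green's formula now gives~\eqref{eq:steinQ} for $\beta=0$. Replacing $g(q)$ by $g(q)e^{n\beta q/2}$ gives the general case. The variable $Q$ has a density since $\sigma_1+\sigma_2$ does. The last assertion follows by taking $g=1$, and then integrating by parts in~\eqref{eq:steinQ}.
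\end{proof}

Define
\[
D(u):=(1-u)(1+Au),\qquad R(u):=nb\,q_*u\,\delta_n(q_*u),\qquad\sA g(u):=2ug'(u)+ND(u)g(u).
\]
When working with the variable $u$, we write $\theta,\omega,\delta$ for the values of $\theta_n,\omega_n,\delta_n$ at $q=q_*u$. By~\eqref{eq:qstar} we have $1-nq+nbq\omega=D-R$. So the densities $f$ of $U$ and $f_*$ of $U_*$ satisfy
\begin{equation}\label{eq:ode}
(u\omega f)'=\frac N2(D-R)f,\qquad(uf_*)'=\frac N2Df_*,
\end{equation}
the second equation by direct differentiation. For $g\in C^1$ with $g,g'$ of polynomial growth,
\begin{equation}\label{eq:stein}
\EE\sA g(U_*)=0,\qquad\EE\sA g(U)=\EE\big[2U\theta\,g'(U)+NR(U)g(U)\big].
\end{equation}
The comparison of the two laws is therefore governed by $\delta_n$. Put
\[
\gamma_2:=\frac{4N^2}{(N+2)^2(N+4)}\asymp\frac1N .
\]

\begin{proposition}\label{prop:key}
For all $N,n\ge2$ and $q\in(0,1)$, with $\rho:=q+1/n$,
\begin{align}
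|\delta_n(q)-\gamma_2q^2|&\le\frac CN\Big(q^{5/2}+\frac\rho n\Big),\label{eq:key1}\\
\delta_n(q)&\ge\frac1N\Big(cq^2-C\frac\rho n\Big).\label{eq:key2}
\end{align}
In particular, $|\delta_n(q)|\le C\rho^2/N$.
\end{proposition}

Let $\phi$ and $\Phi$ be the density and distribution function of $Z_*$. For $z>-1/\ell$ write
\[
t:=1+\ell z,\qquad\Lambda(z):=1+|z|+\log_+(1/t).
\]
The function $\Lambda$ increases as $z$ moves away from $0$ in either direction.

\begin{lemma}\label{lem:target}
We have $\min\{\Phi,1-\Phi\}\le C\phi$ on $(-1/\ell,\infty)$. For every $r\ge1$, we have $\phi\ge c_r$ and $|\phi'/\phi|\le C_r$ on $\{\Lambda\le r\}$. In particular, $\PP(Z_*\ge r)\ge c_r$.
\end{lemma}

\begin{lemma}\label{lem:tails}
For all $s\ge0$ we have $\PP(|U-1|>sL)\le Ce^{-cs}$. If $\eps$ is below a suitable absolute constant, then also $\PP(\Lambda(Z)>s)\le Ce^{-cs}$. The same bounds hold for $U_*$ and $Z_*$.
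\end{lemma}

The first-order difference between the two laws is described by
\begin{gather*}
\Psi(u):=\frac N2\big(\gamma q_*D(u)-nb\gamma_2q_*^3u^2\big),\qquad\sH(u):=\gamma q_*(u-1)+\int_1^u\Psi,\\
h(z):=\sH(t^2)-\EE\sH(U_*),\qquad V(z):=\frac1{\phi(z)}\int_z^\infty h\phi .
\end{gather*}

\begin{proposition}\label{prop:expansion}
There is an absolute $\eps_0>0$ such that the following holds for $\eps\le\eps_0$ and $p\in[1,\infty)$. The quantities $\|h(Z_*)\|_p$, $\|V(Z_*)\|_p$ and $d_p(Z,Z_*)$ are at most $C_p\eps$, and
\[
\tv(Z,Z_*)=\tfrac12\EE|h(Z_*)|+O(\eps^{3/2}),\qquad d_p(Z,Z_*)=\|V(Z_*)\|_p+o(\eps).
\]
For fixed $p$, the term $o(\eps)$ is uniform in $N,n,\beta$ as $\eps\to0$.
\end{proposition}

\section{Rates of Convergence for the $O(N)$ Model}\label{sec:rates}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Write $\Delta:=\eps\ell m_*$, and couple $X$ and $Y$ monotonically.

\emph{Upper bounds.} For $\eps\le\eps_0$ these follow from Proposition~\ref{prop:expansion}, since $d_p(X,Y)=\ell m_*d_p(Z,Z_*)$. For $\eps>\eps_0$ the total variation bound is trivial. Moreover $|X-Y|\le m_*(|U-1|+|U_*-1|)$, so Lemma~\ref{lem:tails} gives $\|X-Y\|_p\le C_pLm_*\le C_p\Delta$.

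\emph{The Wasserstein lower bound.} It suffices to prove $\|X-Y\|_1\ge c\Delta$. By H\"older's inequality and the upper bound,
\[
\|X-Y\|_2^3\le\|X-Y\|_1\|X-Y\|_4^2\le C\Delta^2\|X-Y\|_1,
\]
so it also suffices to prove $\|X-Y\|_2\ge c\Delta$.

By Lemma~\ref{lem:target}, $\PP(U_*\ge1)\ge2c_0$ for an absolute $c_0>0$. If $\PP(U\ge1/4)<c_0$, then $\|X-Y\|_1\ge c_0m_*/2\ge c\Delta$, because $\eps\ell\le C$. Assume therefore that $\PP(U\ge1/4)\ge c_0$. Choose an absolute $K\ge1$ with $\PP(|U-1|>KL)\le c_0/2$, and take
\[
g(u):=(u-1+2KL)_+^2 .
\]
Both $g$ and $g'$ are nonnegative. With probability at least $c_0/2$, the inequalities $U\ge1/4$, $g(U)\ge L^2$ and $g'(U)\ge L$ all hold. At $q=q_*U$ we have $\rho\le q_*(1+U)$, and~\eqref{eq:key2} gives
\[
\theta\ge\gamma q-\frac{C\rho}{nN},\qquad NR\ge c\,nbq^3-Cbq\rho .
\]
We insert these in~\eqref{eq:stein}, and bound the negative terms using Lemma~\ref{lem:tails}. This yields
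\begin{equation}\label{eq:lower}
\EE\sA g(U)\ge c\,q_*L(1+AL)-Cq_*L\Big(\frac1{nN}+bq_*L\Big).
\end{equation}
Note that $bq_*L=AL/(\gamma nq_*)$. Hence there is an absolute $K_1$ such that the right side is at least $c\,q_*L(1+AL)$, with a new $c$, provided
\begin{equation}\label{eq:cases}
nN\ge K_1\qquad\text{and}\qquad\min\{bq_*L,\ 1/(nq_*)\}\le1/K_1 .
\end{equation}

Suppose that~\eqref{eq:cases} holds. Let $\Xi:=1+(|U-1|+|U_*-1|)/L$, all of whose moments are bounded by Lemma~\ref{lem:tails}. For $u$ between $U$ and $U_*$,
\begin{gather*}
u\le C\Xi,\qquad g\le CL^2\Xi^2,\qquad g'\le CL\Xi,\qquad|g''|\le2,\\
|D|\le C(1+A)L\Xi^2,\qquad|D'|\le C(1+A)\Xi .
\end{gather*}
Since $N(1+A)L^2=(1+\eps)^2$, it follows that $|(\sA g)'|\le C(1+\eps)^2\Xi^3$ there. Also $|U-U_*|\le C\Xi|X-Y|/m_*$. As $\EE\sA g(U_*)=0$, the Cauchy--Schwarz inequality gives
\[
\|X-Y\|_2\ge c\,m_*\frac{q_*L(1+AL)}{(1+\eps)^2}=c\,\ell m_*\Big(\frac{q_*}{1+\eps}+q_*A\ell\Big)\ge c\Delta .
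\]
The last step uses $\eps\asymp q_*(1+A\ell)$, which implies in particular that $\eps\le C$ when $A\ell\le1$.

Suppose now that~\eqref{eq:cases} fails. We claim that $n\le C$ and $N\le C(1+b)$. This is clear if $nN<K_1$. Otherwise $nq_*<K_1$ and $bq_*L>1/K_1$. If $q_*>1/2$, then $n<2K_1$. If $q_*\le1/2$, then $b\le2$, so $1/K_1<Cq_*<CK_1/n$. Thus $n\le C$, and hence $q_*\asymp1$ and $A\asymp b$. By~\eqref{eq:basic} we then have $c\le bL\le C(\sqrt{b/N}+b/N)$, which proves the claim.

It follows that $c/(1+b)\le\ell\le C/N$ and $\Delta\le C/N$. The inequality $b(1-\gamma q_*)<1$ gives $\gamma^{-1/2}-m_*\le C/(1+b)\le C\ell m_*$. By Lemma~\ref{lem:target}, with probability at least $c$ we have $Y\ge\gamma^{-1/2}\ge1+1/(2N)$. Since $X\le1$, we conclude that $\|X-Y\|_1\ge c/N\ge c\Delta$.

\emph{The total variation lower bound.} Let $I:=[m_*(1-sL),m_*(1+sL)]$. The distance $d_1(X,Y)$ is the integral of $|\PP(X\le y)-\PP(Y\le y)|$. The integral over $I$ is at most $2sLm_*\tv(X,Y)$. The integral over the complement is at most
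\[
\EE\big[|X-Y|\,\mathbf 1(X\notin I\text{ or }Y\notin I)\big]\le C\Delta e^{-cs},
\]
by the upper bound for $p=2$ and Lemma~\ref{lem:tails}. Taking $s$ to be a large absolute constant gives $\tv(X,Y)\ge c\Delta/(Lm_*)=c\eps/(1+\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
When $b=1$ we have $q_*=(\gamma n)^{-1/2}$, $A=1$, $\ell=(2N)^{-1/2}$ and $\eps\asymp n^{-1/2}$. Since $W_n=n^{1/4}M_n$, the bounds~\eqref{eq:crit} follow from Theorem~\ref{thm:all}.

Put $r=n^{1/4}m_*t=\gamma^{-1/4}(1+z/\sqrt{2N})$ and $q=q_*t^2=r^2/\sqrt n$. Up to an additive constant, $\sH(t^2)$ equals
\[
\frac{N+2}2\gamma q-\frac{nN}6(\gamma^2+\gamma_2)q^3=n^{-1/2}H_N(r).
\]
Hence $h_N(r)=\sqrt n\,h(z)$ and $v_N(r)=\gamma^{-1/4}\sqrt{n/(2N)}\,V(z)$. So~\eqref{eq:exact} follows from Proposition~\ref{prop:expansion}.

The functions $\phi$, $\sqrt n\,h$ and $\sqrt n\,V$ do not depend on $n$. Let $N\to\infty$. Formula~\eqref{eq:score} below gives $\phi'/\phi\to-2z$ locally uniformly, and the definition of $\sH$ gives $\sqrt n\,\sH(t^2)\to-z^2$ locally uniformly. Lemma~\ref{lem:tails}, Proposition~\ref{prop:expansion} and~\eqref{eq:Hbound} supply uniform integrability. Therefore $Z_*$ converges in law to $\zeta/\sqrt2$, while $\sqrt n\,h\to\frac12-z^2$ and $\sqrt n\,V\to-z/2$. The two limits are thus $\|\zeta\|_p/4$ and $\EE|1-\zeta^2|/4=(2\pi e)^{-1/2}$.
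\end{proof}

\section{Bounding the tails of the radial laws}\label{sec:tails}

\begin{proof}[Proof of Lemma~\ref{lem:target}]
Since $\phi(z)$ is proportional to $tf_*(t^2)$, equation~\eqref{eq:ode} gives
\begin{equation}\label{eq:score}
\frac{\phi'(z)}{\phi(z)}=\frac\ell t\Big(N(1-t^2)(1+At^2)-1\Big).
\end{equation}
Recall that $N(1+A)\ell^2=1$. The right side of~\eqref{eq:score} is therefore bounded by $C_r$ on $\{\Lambda\le r\}$. For $z\ge1$ it is at most $-z$. For $t\le1/2$ it is at least
\[
\frac{\ell N(1+At^2)}{4t}\ge\frac{\ell N\sqrt{1+A}}4\ge\frac14 .
\]
For $t\ge1/2$ and $z\le-8$ it is at least $|z|/4-1\ge1$.

Let $z_0:=\max\{-8,-1/(2\ell)\}$. We have shown that $\Phi\le4\phi$ to the left of $z_0$, that $1-\Phi\le\phi$ to the right of $1$, and that $|\phi'/\phi|\le C$ on $[z_0,1]$. Since $\phi$ has total mass one, it follows that $\phi\ge c$ on $[z_0,1]$. All the assertions now follow.
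\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tails}]
We treat $U$. The proof for $U_*$ is the same, with $R=0$ and $\omega=1$. We first show that there is an absolute $K$ such that, for $0<u<1/q_*$,
\begin{equation}\label{eq:drift}
\operatorname{sgn}(1-u)\,(D-R)\ge\tfrac14|u-1|(1+Au)\qquad\text{whenever }|u-1|\ge Kq_*/N .
\end{equation}
For $u\le1$ we have $\rho\le2q_*$, so $|R|\le CAuq_*/N$ by Proposition~\ref{prop:key}. For $u\ge1$ we have $\rho\le2q_*u$, so~\eqref{eq:key2} gives $-R\le C_1Au^2/(nN)$ with $C_1$ absolute. Moreover,
\[
\frac{C_1u}{nN}\le\frac{u-1}2+\frac{Cq_*}N .
\]
For $n\ge C_1$ this follows from $1/n\le q_*$, and for $n<C_1$ it follows from $u\le n$ and $q_*\ge1/C_1$. These bounds prove~\eqref{eq:drift}.

By~\eqref{eq:basic} we may choose $a:=K'L$, with $K'\ge1$ absolute, so that $a\ge Kq_*/N$. For $u\ge1+a$, integrating~\eqref{eq:ode} over $(u,\infty)$ gives
\[
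2uf(u)\ge u\omega f(u)\ge\frac{u-1}{8\ell^2}\PP(U>u).
\]
Since $\ell\le L\le C$, the hazard rate of $U$ is at least $c/L$ beyond $1+a$. This bounds the right tail.

The left tail bound is trivial if $a>1/4$, so suppose that $a\le1/4$. Let $G(u):=\int_0^u(1+Av)f(v)\,\diff v$. For $u\le1-a$, integrating~\eqref{eq:ode} over $(0,u)$ gives
\begin{equation}\label{eq:left}
2uf(u)\ge\frac N8(1-u)G(u).
\end{equation}
As $(1+Au)/u\ge1+A$, we obtain $G'\ge(1-u)G/(16\ell^2)$. Since $G(1)\le1+A$, it follows that
\[
G(u)\le(1+A)\exp\big(-c(1-u)^2/\ell^2\big),\qquad u\le1-2a .
\]
For $1/2\le u\le1-2a$ we have $\PP(1/2<U\le u)\le2G(u)/(1+A)$. Also $\PP(U\le1/2)\le G(1/2)\le Ce^{-c/\ell^2}$, because $1+A\le\ell^{-2}$. Together these give $\PP(1-U>sL)\le Ce^{-cs}$.

Finally, let $\eps$ be small. Then $|Z|\le|U-1|/\ell\le2|U-1|/L$. Moreover $Kq_*/N\le1/2$, so~\eqref{eq:left} holds for all $u\le1/2$, whatever the value of $a$. It gives $f(u)\ge\PP(U\le u)/(16u)$, and hence $\PP(U\le u)\le(2u)^{1/16}$. The bound for $\Lambda(Z)$ follows.
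\end{proof}

\section{Proof of Proposition~\ref{prop:expansion}}\label{sec:expansion}
We first expand the density ratio on an interval carrying nearly all the mass, and then pass to the monotone transport map. The second step uses a standard combination of a Cheeger bound and Hardy's inequality; compare~\cite{BL}.

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
Write $u=t^2$ and $\Lambda=\Lambda(z)$. We have $t\le\Lambda$ and $|u-1|\le2\ell\Lambda^2$. Also $|\log u|\le4\ell\Lambda^2$; when $t<1/2$ this uses $2\ell|z|>1$. Together with~\eqref{eq:basic}, these give
\begin{equation}\label{eq:Hbound}
|D(u)|\le2\ell(1+A)\Lambda^4,\qquad|\Psi(u)|\le C\eps\Lambda^4/\ell,\qquad|\sH(u)|\le C\eps\Lambda^6 .
\end{equation}
In particular, $\|h(Z_*)\|_p\le C_p\eps$ by Lemma~\ref{lem:tails}.

Let $I$ be the interval $\{\Lambda\le\eps^{-1/20}\}$, and put $\eta:=\delta-\gamma_2q_*^2u^2$. For small $\eps_0$ we have $b\le2$, and $q_*u<1$ on $I$. On this interval Proposition~\ref{prop:key} gives
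\[
|\theta|\le Cq_*\Lambda^2\le\tfrac12,\qquad N|\delta|\le Cq_*^2\Lambda^4,\qquad N|\eta|\le C(q_*^{5/2}+q_*/n)\Lambda^5 .
\]
By~\eqref{eq:ode}, the ratio $B:=\omega f/f_*$ solves the linear equation $B'=N(\theta D-R)B/(2u\omega)$. It is not identically zero on $I$, so it is positive there, and
\[
(\log B)'-\Psi=\frac\theta\omega\Psi+\frac{N\delta D}{2u\omega}-\frac{Nnbq_*\eta}{2\omega}.
\]
The integrals from $1$ to $u$ of the three terms on the right are bounded respectively by
\[
Cq_*\eps\Lambda^8,\qquad Cq_*^2\ell^2(1+A)\Lambda^{10},\qquad C\ell\big(Aq_*^{3/2}+bq_*^2\big)\Lambda^7 .
\]
Each is $O(\eps^{3/2}\Lambda^{10})$. Also $-\log\omega=\gamma q_*u+O(q_*^2\Lambda^4)$. Hence there is a constant $\kappa>0$ such that
\begin{equation}\label{eq:ratio}
f(u)/f_*(u)=\kappa\big(1+\sH(u)+O(\eps^{3/2}\Lambda^{10})\big)\qquad\text{on }I.
\end{equation}

Define $\Gamma(z):=1$ outside $I$, and
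\[
\Gamma(z):=\frac{\PP(Z_*\in I)}{\PP(Z\in I)}\,\frac{f(t^2)}{f_*(t^2)},\qquad z\in I .
\]
Then $\Gamma\phi$ is a probability density. Let $\tilde Z$ have this density, and let $\tilde\Phi$ be its distribution function. By Lemma~\ref{lem:tails}, both $Z$ and $Z_*$ lie outside $I$ with probability at most $C\exp(-c\eps^{-1/20})$. The same bound then holds for $\tv(Z,\tilde Z)$. A maximal coupling and the Cauchy--Schwarz inequality give $d_p(Z,\tilde Z)\le C_p\eps^2$, so we may replace $Z$ by $\tilde Z$. Integrating~\eqref{eq:ratio} over $I$ determines the normalization, and yields
\begin{equation}\label{eq:Gamma}
|\Gamma-1|\le C\eps^{7/10}\le\tfrac12,\qquad\|\Gamma-1-h\|_{L^p(\phi)}\le C_p\eps^{3/2}.
\end{equation}
The case $p=1$ proves the total variation expansion.

Put $\Phi_0:=\min\{\Phi,1-\Phi\}$. If $\int k\phi=0$ and $p>1$, then Hardy's inequality in the variable $\Phi(z)$, applied at both ends of $(0,1)$, gives
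\begin{equation}\label{eq:hardy}
\Big\|\frac1{\Phi_0(z)}\int_z^\infty k\phi\Big\|_{L^p(\phi)}\le\frac{2p}{p-1}\|k\|_{L^p(\phi)}.
\end{equation}
We apply this with $k=h$ and with $k=\Gamma-1-h$, and use $\Phi_0\le C\phi$ from Lemma~\ref{lem:target}. This gives
\begin{equation}\label{eq:V}
\|V\|_{L^p(\phi)}\le C_p\eps,\qquad\big\|(\tilde\Phi-\Phi)/\phi+V\big\|_{L^p(\phi)}\le C_p\eps^{3/2}.
\end{equation}
Here and below, bounds for $p=1$ follow from those for $p=2$.

The monotone map $T:=\Phi^{-1}\circ\tilde\Phi$ satisfies $d_p(\tilde Z,Z_*)=\|T(\tilde Z)-\tilde Z\|_p$ and
\begin{equation}\label{eq:T}
T(z)-z=\int_{\Phi(z)}^{\tilde\Phi(z)}\frac{\diff v}{\phi(\Phi^{-1}(v))}.
\end{equation}
By~\eqref{eq:Gamma} we have $|\tilde\Phi-\Phi|\le\Phi_0/2$, so Lemma~\ref{lem:target} gives $|T(z)-z|\le C|\tilde\Phi-\Phi|/\Phi_0$. Now~\eqref{eq:hardy} with $k=\Gamma-1$ shows that $\|T-z\|_{L^p(\phi)}\le C_p\eps$. Since $\Gamma\le3/2$, this proves $d_p(Z,Z_*)\le C_p\eps$.

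Finally, fix $r\ge1$. The set $\{\Lambda\le2r\}$ contains a $c_r$-neighbourhood of $\{\Lambda\le r\}$, so $\Phi_0\ge c_r$ on $\{\Lambda\le r\}$ by Lemma~\ref{lem:target}. On this set we therefore have $|T-z|\le C_r\eps$. For small $\eps$, the bound on $\phi'/\phi$ and~\eqref{eq:T} then give
\[
T-z=(1+O_r(\eps))(\tilde\Phi-\Phi)/\phi .
\]
Outside this set we use the $L^{2p}$ bounds on $T-z$ and $V$, together with Lemma~\ref{lem:tails}. In view of~\eqref{eq:V}, we obtain
\[
\|T-z+V\|_{L^p(\phi)}\le C_{p,r}\eps^{3/2}+C_p\eps e^{-cr/p}.
\]
Let $\eps\to0$ and then $r\to\infty$. Since $\Gamma\to1$ uniformly, the proof is complete.
\end{proof}

\section{Proving Proposition~\ref{prop:key}}\label{sec:moment}
In this section we take $\beta=0$, which does not affect $\theta_n$. Write $\EE_q$ for expectation given $Q=q$, and put $m:=\sqrt q$ and $r:=nm$. By exchangeability, $\EE_qx=m$. Set $y:=x-m$ and $\mathsf v:=\EE_qy^2$. The definition of $\delta_n$ gives
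\begin{equation}\label{eq:deltav}
(N-1)\delta_n(q)=N\mathsf v-1+3\gamma q .
\end{equation}
We begin with a rough bound, obtained by resampling two spins while keeping their sum fixed, as in a Kac collision.

\begin{lemma}\label{lem:rough}
For all $N,n\ge2$ we have $\EE_qy^4\le C/N^2$. Consequently $|\delta_n|\le C/N$.
\end{lemma}

\begin{proof}
Let $x_j:=\sigma_j\cdot S_n/|S_n|$. Then $y=n^{-1}\sum_j(x_1-x_j)$, so $\EE_qy^4\le\EE_q(x_1-x_2)^4$. Condition on $\sigma_1+\sigma_2$ and on $\sigma_3,\dots,\sigma_n$, which determine $S_n$. The vector $\sigma_1-\sigma_2$ is then uniform on a sphere of radius at most $2$ in the hyperplane orthogonal to $\sigma_1+\sigma_2$. Its component in any given direction has fourth moment at most $48/(N^2-1)$. The second assertion follows from~\eqref{eq:deltav}.
\end{proof}

The next identity relates the systems of $n$ and $n-1$ spins. For $n\ge3$ define
\[
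F:=|S_n-\sigma_1|^2=r^2+1-2rx,\qquad\hat q:=F/(n-1)^2,\qquad\hat\theta:=\theta_{n-1}(\hat q).
\]
Since $F=(r-x)^2+(1-x^2)=(1-rx)^2+r^2(1-x^2)$, we have
\begin{equation}\label{eq:F}
r(1-x^2)\le F .
\end{equation}

\begin{lemma}\label{lem:recursion}
Let $n\ge3$, let $\varphi$ be a polynomial, and put $\sG\varphi:=(N-1)x\varphi-(1-x^2)\varphi'$. Then
\begin{equation}\label{eq:recursion}
\EE_q\big[(1-\hat\theta)\,\sG\varphi(x)\big]=Nr\,\EE_q\Big[(1-x^2)\varphi(x)\Big(\frac1{n-1}-\frac{\hat\theta}F\Big)\Big].
\end{equation}
\end{lemma}

\begin{proof}
Write the density of a sum of $n-1$ uniform spins as $s\mapsto G(|s|^2)$. Given $Q=q$, the density of $x$ is proportional to $(1-x^2)^{(N-3)/2}G(F)$. The squared norm of the sum has density proportional to $F^{N/2-1}G(F)$. Hence Lemma~\ref{lem:stein}, for $n-1$ spins, shows that $\tilde G:=(1-\hat\theta)G$ is a locally absolutely continuous function of $F\in(0,\infty)$, with
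\[
\tilde G'=\frac N2\Big(\frac{\hat\theta}F-\frac1{n-1}\Big)G .
\]
For $r\ne1$, the function $(1-x^2)^{(N-1)/2}\varphi(x)\tilde G(r^2+1-2rx)$ is therefore absolutely continuous on $[-1,1]$, and it vanishes at both endpoints. Integrating its derivative gives~\eqref{eq:recursion}.
\end{proof}

Let $P_k$ be the Gegenbauer polynomials for $\sphere$, normalized by $P_k(1)=1$. They are given by $P_0=1$, $P_1=x$ and
\begin{equation}\label{eq:three}
(N+2k-2)xP_k=(N+k-2)P_{k+1}+kP_{k-1},\qquad k\ge1.
\end{equation}
With $\lambda_k:=k(N+k-2)$, they satisfy the classical identities
\begin{equation}\label{eq:geg}
\sG P_k'=\lambda_kP_k,\qquad(1-x^2)P_k'=\frac{\lambda_k}{N+2k-2}(P_{k-1}-P_{k+1}).
\end{equation}
Applying~\eqref{eq:recursion} to $P_k'$ will give an approximate recurrence for $\EE_qP_k(x)$. The following lemma solves it.

\begin{lemma}\label{lem:algebra}
Let $m\in[0,1]$ and $0\le\alpha\le Km$. Suppose that $t_0=1$, $t_1=m$, $|t_k-m^k|\le K/N$ for $2\le k\le7$, and
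\begin{equation}\label{eq:trec}
t_k=\frac{N\alpha}{N+2k-2}(t_{k-1}-t_{k+1})+e_k,\qquad1\le k\le6 .
\end{equation}
Then, with $e_*:=\max_k|e_k|$,
\[
|t_3-m^3|\le C_K(m/N+e_*),\qquad|t_2-\gamma m^2-\gamma_2m^4|\le C_K(m^5/N+me_*+|e_2|).
\]
\end{lemma}

\begin{proof}
Implied constants in this proof may depend on $K$. Put $\tau_k:=t_k-m^k$. The case $k=1$ of~\eqref{eq:trec} reads $\alpha(1-m^2)=m+\alpha\tau_2-e_1$. Substituting this in the other equations gives, for $2\le k\le6$,
\begin{equation}\label{eq:tau}
\Big(1+\frac{2k-2}N\Big)\tau_k=-\frac{2k-2}Nm^k+\alpha\big(m^{k-1}\tau_2+\tau_{k-1}-\tau_{k+1}\big)+O(me_*+|e_k|).
\end{equation}
We start from $\tau_1=0$ and $\tau_k=O(1/N)$, and apply~\eqref{eq:tau} three times. This gives first $\tau_k=O(m/N+e_*)$ for $k\le6$, then $\tau_k=O(m^2/N+e_*)$ for $k\le5$, and then $\tau_k=O(m^3/N+e_*)$ for $k=3,4$. In particular, the first assertion holds, and $\alpha=m+O(m^3+e_*)$.

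The cases $k=2$ and $k=3$ of~\eqref{eq:tau} now give, in turn,
\[
\tau_2=-\frac{2m^2}{N+2}+O\Big(\frac{m^4}N+e_*\Big),\qquad\tau_3=-\frac{(6N+8)m^3}{(N+2)(N+4)}+O\Big(\frac{m^4}N+e_*\Big).
\]
Therefore
\[
\alpha(m\tau_2-\tau_3)=\frac{4Nm^4}{(N+2)(N+4)}+O\Big(\frac{m^5}N+me_*\Big).
\]
A final use of~\eqref{eq:tau} with $k=2$ proves the second assertion.
\end{proof}

For bounded $N$ we use the following lemma, which is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:fixed}
For each $N\ge2$ there is a continuous function $\Theta$ on $[0,\sqrt3/2]$ such that $\Theta(m)>\gamma m^2$ for $m>0$, and $\Theta(m)=\gamma m^2+\gamma_2m^4+O_N(m^5)$. Moreover, there is $n_N$ such that $|\theta_n(q)-\Theta(m)|\le C_N\rho/n$ for $n\ge n_N$ and $q\le3/4$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
\emph{Proof of~\eqref{eq:key1}.} Put
\[
\eta_n(q):=\delta_n(q)-\gamma_2q^2,\qquad w:=q^{5/2}+\rho/n,\qquad K_n:=\operatorname*{ess\,sup}_q\frac{N|\eta_n(q)|}w .
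\]
Lemma~\ref{lem:rough} gives $N|\eta_n|\le C$. Thus $K_n\le Cn^2$, and $N|\eta_n|/w\le Cm_0^{-5}$ whenever $m\ge m_0$. Together with Lemma~\ref{lem:fixed}, this proves~\eqref{eq:key1} for $N$ in any bounded range. For large $N$, we will bound $K_n$ in terms of $K_{n-1}$.

Let $n\ge10$ and $m\le1/4$. Put $\bar q:=\EE_q\hat q$, $\bar\theta:=\gamma\bar q+\gamma_2\bar q^2$ and $\hat\eta:=\eta_{n-1}(\hat q)$. Then
\[
\hat q-\bar q=-\frac{2ry}{(n-1)^2},\qquad\hat q\le C(q+n^{-2}),\qquad\bar\theta\le\frac12,\qquad|\hat\eta|\le CK_{n-1}\frac wN .
\]
Both $\gamma_2|\hat q^2-\bar q^2|$ and $\gamma_2r\hat q^2/F$ are at most $Cm\rho/(nN)\le Cw/N$. Since $\hat\theta=\gamma\hat q+\gamma_2\hat q^2+\hat\eta$, we obtain, using~\eqref{eq:F} in the second line,
\begin{align*}
\hat\theta&=\bar\theta-\frac{2\gamma ry}{(n-1)^2}+O\Big((1+K_{n-1})\frac wN\Big),\\
\frac{r(1-x^2)\hat\theta}F&=\frac{\gamma r(1-x^2)}{(n-1)^2}+O\Big((1+K_{n-1})\frac wN\Big).
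\end{align*}
Insert these in~\eqref{eq:recursion} with $\varphi=P_k'/\lambda_k$, and note that $N/\lambda_k\le2$. By~\eqref{eq:geg}, the numbers $t_k:=\EE_qP_k(x)$ satisfy~\eqref{eq:trec} with
\[
\alpha=\frac{r(n-1-\gamma)}{(n-1)^2(1-\bar\theta)}\in[0,Cm]
\]
and
\begin{equation}\label{eq:ek}
|e_k|\le\frac{Cm}n\big|\EE_q[yP_k(x)]\big|+C(1+K_{n-1})\frac wN\,\EE_q\big[|P_k(x)|+|P_k'(x)|\big].
\end{equation}
By~\eqref{eq:three}, the coefficients of $P_k-x^k$ are $O(1/N)$ for $k\le7$. Since $\EE_qy=0$ and $\mathsf v\le C/N$, it follows that $|t_k-m^k|\le C/N$ and $|\EE_q[yP_k(x)]|\le C/N$. So Lemma~\ref{lem:algebra} applies with an absolute $K$, and
\begin{equation}\label{eq:estar}
e_*\le\frac{Cm}{nN}+C(1+K_{n-1})\frac wN .
\end{equation}

For $k=2$, both terms in~\eqref{eq:ek} are smaller. By~\eqref{eq:three} and the first assertion of Lemma~\ref{lem:algebra},
\[
\EE_q[yP_2(x)]=\frac{Nt_3+2m}{N+2}-mt_2=O(m/N+e_*).
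\]
Also $|P_2(x)|+|P_2'(x)|\le C(|x|+1/N)$, and $\EE_q|x|\le m+CN^{-1/2}$. Hence
\begin{equation}\label{eq:e2}
|e_2|\le\frac{Cm^2}{nN}+Cme_*+C(m+N^{-1/2})(1+K_{n-1})\frac wN .
\end{equation}
Now $t_2=\theta_n(q)$ and $m^5+m^2/n\le w$. The second assertion of Lemma~\ref{lem:algebra}, together with~\eqref{eq:estar} and~\eqref{eq:e2}, gives
\[
N|\eta_n(q)|/w\le C+C_2(m+N^{-1/2})K_{n-1}
\]
with $C_2$ absolute. Choose $m_0\le1/4$ and $N_0$ so that $C_2(m_0+N_0^{-1/2})\le1/2$. Using the rough bound for $m\ge m_0$, we find that $K_n\le C+K_{n-1}/2$ for all $N\ge N_0$ and $n\ge10$. Since $K_n\le C$ for $n<10$, this proves~\eqref{eq:key1}.

\emph{Proof of~\eqref{eq:key2}.} Since $\gamma_2\ge c/N$, inequality~\eqref{eq:key2} follows from~\eqref{eq:key1} when $q\le q_1$, for a small absolute $q_1>0$. For $q\ge3/4$, equation~\eqref{eq:deltav} and $\gamma\ge1/2$ give $(N-1)\delta_n\ge1/8$. For bounded $n$, the inequality follows from Lemma~\ref{lem:rough}. It remains to show that $\delta_n\ge c/N$ on $[q_1,3/4]$ for all large $n$.

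Take $\varphi=y$ in~\eqref{eq:recursion}. We have $\EE_q\sG y=N\mathsf v-1+q$, and Lemma~\ref{lem:rough} gives $\EE_q|\sG y|\le C\sqrt N$ and $\EE_q|y\,\sG y|\le C$. The same lemma gives $\hat\theta=\gamma\hat q+O(1/N)$. Moreover $\hat q=\bar q+O(|y|/n)$ and $\bar q=q+O(1/n)$. So the left side of~\eqref{eq:recursion} is
\[
(1-q)(N\mathsf v-1+q)+O(N^{-1/2}+n^{-1}).
\]
By~\eqref{eq:F}, the right side is
\[
Nm\big(1+O(1/n)\big)\big(-2m\mathsf v-\EE_qy^3\big)+O(\EE_q|y|)=-2qN\mathsf v+O(N^{-1/2}+n^{-1}).
\]
Thus $N\mathsf v=(1-q)^2/(1+q)+O(N^{-1/2}+n^{-1})$, and~\eqref{eq:deltav} becomes
\[
(N-1)\delta_n(q)=\frac{4q^2}{1+q}+O(N^{-1/2}+n^{-1}).
\]
This proves the required bound when $N$ and $n$ both exceed an absolute constant. For the finitely many remaining values of $N$, it follows from Lemma~\ref{lem:fixed}, since $\Theta(m)-\gamma m^2$ has a positive minimum over $q\in[q_1,3/4]$.
\end{proof}

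\appendix
\section{Proof of Lemma~\ref{lem:fixed}}\label{app}
Here all constants may depend on $N$. Fix a unit vector $\be$. For $|m|\le\sqrt3/2$, let $\Pi_m$ be the law on $\sphere$ with density proportional to $\exp(\kappa\,\sigma\cdot\be)$, where $\kappa=\kappa(m)$ is chosen so that the mean is $m\be$. The function $\kappa$ is smooth and odd. Set
\[
t_k:=\int P_k(\sigma\cdot\be)\,\Pi_m(\diff\sigma),\qquad\Theta(m):=t_2 .
\]
For $m>0$, Gegenbauer's integral gives $t_k=I_{N/2-1+k}(\kappa)/I_{N/2-1}(\kappa)$, where $I_s$ is the modified Bessel function~\cite{Watson}. The recurrence $I_{s-1}(\kappa)-I_{s+1}(\kappa)=2sI_s(\kappa)/\kappa$ is then~\eqref{eq:trec} with $\alpha=\kappa/N$ and $e_k=0$. So Lemma~\ref{lem:algebra}, with $K$ depending on $N$, gives the expansion of $\Theta$.

We next use the Tur\'an inequality $I_s(\kappa)^2>I_{s-1}(\kappa)I_{s+1}(\kappa)$, valid for $s\ge0$ and $\kappa>0$; see~\cite{BP}. It implies $t_3/t_2<t_2/t_1<t_1=m$. The first two equations of~\eqref{eq:trec} then give
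\[
t_2=\gamma\alpha(m-t_3)>\gamma\alpha m(1-t_2)=\gamma m^2 .
\]

It remains to compare $\theta_n$ with $\Theta$. We follow the usual proof of the local Edgeworth expansion \cite[Section 19]{BR}. Define
\[
\chi_m(\xi):=\int e^{i\xi\cdot(\sigma-m\be)}\,\Pi_m(\diff\sigma),\qquad\psi_m(\xi):=\int P_2(\sigma\cdot\be)e^{i\xi\cdot(\sigma-m\be)}\,\Pi_m(\diff\sigma).
\]
By stationary phase, $|\chi_m(\xi)|\le C|\xi|^{-1/2}$ for $|\xi|\ge1$, uniformly in $m$. By compactness, we also have $|\chi_m(\xi)|\le e^{-c|\xi|^2}$ for $|\xi|\le1$, and $|\chi_m(\xi)|\le1-c$ for $|\xi|\ge1$. Exponential tilting does not change the conditional law of the spins given their sum. For large $n$, Fourier inversion at $nm\be$ therefore gives a continuous version of $\theta_n$, namely
\begin{equation}\label{eq:fourier}
\theta_n(m^2)=\frac{\int_{\RR^N}\psi_m\chi_m^{n-1}\,\diff\xi}{\int_{\RR^N}\chi_m^n\,\diff\xi}.
\end{equation}
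The region $|\xi|>n^{-1/2}\log n$ contributes less than any power of $1/n$ to either integral. In the remaining region put $\xi=s/\sqrt n$. By Taylor's theorem, each integrand has the form
\[
e^{-s\cdot\Sigma_ms/2}\Big(\sum_{j=0}^3n^{-j/2}p_{j,m}(s)+O\big(n^{-2}(1+|s|)^{12}\big)\Big),
\]
uniformly in $m$. Here $\Sigma_m$ is the positive definite covariance matrix of $\Pi_m$, and $p_{j,m}$ is a polynomial with the parity of $j$ whose coefficients are smooth in $m$. We have $p_{0,m}=\Theta(m)$ in the numerator and $p_{0,m}=1$ in the denominator. The odd terms integrate to zero, so
\[
\theta_n(m^2)=\Theta(m)+\Theta_1(m)/n+O(n^{-2})
\]
for a smooth function $\Theta_1$. The ratio~\eqref{eq:fourier} is even in $m$. It vanishes at $m=0$, because $\chi_0$ is radial and $\psi_0$ has zero average over every sphere centred at the origin. Hence $\Theta_1$ is even and $\Theta_1(0)=0$, so that $|\Theta_1(m)|\le Cm^2$. This gives $|\theta_n(q)-\Theta(m)|\le C\rho/n$. \qed

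\end{document}
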